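\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{latexsym}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Remark}[theorem]{Remark}
\newtheorem{Example}[theorem]{Example}
\newenvironment{example}{\begin{Example}\rm}{\end{Example}}
\newenvironment{remark}{\begin{Remark}\rm}{\end{Remark}}
\newenvironment{proof}[1][Proof]{{\noindent\bf #1.}}%
  {\nopagebreak\hspace*{\fill}$\Box$\medskip\par}

\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\id}{id}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vo}{\mathbf{o}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\gr}[1]{\mathcal{#1}}

\title{A short proof of the correspondences\\ for scale groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
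A short proof is given of Willis's theorem that scale groups correspond both to closed self-replicating groups and to elements with scale greater than~$1$ in totally disconnected, locally compact groups. The tree representation and the compatible labelling are read off together from a single coset identity.
\end{abstract}
{\bf Classification:} Primary 20E08; Secondary 22D05, 20E22

\section{Introduction}
\label{sec:intro}

G.~A.~Willis~\cite{Scale} gave the name \emph{scale group} to a closed, vertex-transitive group of isometries of the regular tree $T_{q+1}$ that fixes an end, and described these groups in two ways. First, the tree has a labelling compatible with any given scale group, and the scale groups compatible with a fixed labelling are in bijection with the closed self-replicating groups on the rooted $q$-ary tree. Second, scale groups are exactly the groups that arise when the tree representation theorem of U.~Baumgartner and Willis~\cite[Theorem~4.1]{BW} is applied to an element of a totally disconnected, locally compact (t.d.l.c.)~group. Both descriptions are stated in Theorem~\ref{thm:main}, and the purpose of this article is to simplify their proof.

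The proof in~\cite{Scale} begins by labelling a rooted subtree and spreading the labels by a translation. Portraits of isometries are then used to conjugate this labelling to the standard one. The tree representation needs a further construction, in which a graph of cosets is shown to be a tree, identified with the tree of strings and labelled in its turn. Willis credits an earlier, less direct proof of the first description to D.~Horadam, whose work I have not seen. More recently, R.~Grigorchuk and D.~Savchuk~\cite{GS} obtained scale groups from ascending HNN-extensions of those self-replicating groups that are \emph{liftable}, and T.~Bywaters and S.~Tornier~\cite{BT} extended the tree representation theorem to endomorphisms.

Two observations shorten the argument. If $xUx^{-1}$ has index~$q$ in the group~$U$, then the right coset $Ux$ is a disjoint union of $q$ left cosets,
$$
Ux = x_0U\sqcup\dots\sqcup x_{q-1}U .
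$$
Iterating this identity indexes the left cosets of $U$ by the vertices of the tree of strings, and the resulting action is already compatible with the standard labelling. This one step replaces all the constructions just listed. The other observation is that compatibility and self-replication both lead to the same condition: the set of sections of the elements carrying $\vu$ to $\vv$ does not depend on the vertices $\vu$ and~$\vv$. That condition yields the two maps of the bijection, and also the fact, stated without proof in~\cite{Scale}, that they are mutually inverse.

Several ingredients are taken from earlier work. The action on cosets comes from~\cite{BW}. Products of coset representatives, the group $\widetilde R$ defined below and the idea of extending an isometry step by step towards the fixed end are all in~\cite[\S\S3, 4.1]{Scale}. For rooted trees, such products are the digit expansions of~\cite[\S6]{BGN} and~\cite[Chapter~2]{Nek}, and they appear as normal forms for monoids in~\cite{LW}. The contribution here is to organise the proof around the two observations. No result of these papers is assumed in the proof.

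Section~\ref{sec:defs} contains the definitions and the theorem. The bijection with self-replicating groups is proved in Section~\ref{sec:sr}, and everything else in Section~\ref{sec:rep}. Those two sections are independent of each other.

Throughout, $q\geq2$ and $X=\{0,\dots,q-1\}$. Trees are identified with their vertex sets, the image of $\vv$ under $g$ is written $g.\vv$, and $G_\vv$ is the stabiliser of $\vv$ in~$G$. Groups of isometries have the topology of pointwise convergence, in which vertex stabilisers of closed groups are compact and open.

\section{Scale groups, sections and tidy subgroups}
\label{sec:defs}

\subsection{Trees of strings}

The rooted $q$-ary tree is the set $X^*$ of finite words, in which the children of $w$ are the words $wi$, $i\in X$. For $n\in\mathbb{Z}$, let $\gr{V}_n$ be the set of strings $(v_k)_{k\leq n}$ over $X$ with only finitely many non-zero terms. The regular tree is
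$$
T=T_{q+1}=\bigsqcup_{n\in\mathbb{Z}}\gr{V}_n,
$$
with each $\vv$ joined to its \emph{parent} $\vv^+$, obtained by deleting the last term. Appending a word $w$ to $\vv$ gives a vertex $\vv w$, and $T_\vv=\{\vv w\mid w\in X^*\}$. The zero string in $\gr{V}_n$ is denoted by $\vo_n$, and $\vo=\vo_0$.

Every ray $\vv,\vv^+,\vv^{++},\dots$ eventually runs along the path $(\vo_n)$, and so these rays all belong to one end,~$\omega$. The subtrees $T_\vu$, with $\vu$ moving along such a ray, increase and exhaust~$T$. The group $A=\Isom(T)_\omega$ consists of the bijections of $T$ that commute with $\vv\mapsto\vv^+$.

The \emph{section} of $g\in A$ at $\vv$ is the element $g|_\vv$ of $\Isom(X^*)$ defined by
\begin{equation}
\label{eq:section}
g.(\vv w)=(g.\vv)(g|_\vv.w),\quad (w\in X^*).
\end{equation}
The same formula, with a word in place of $\vv$, defines sections of elements of $\Isom(X^*)$. In both cases the section depends continuously on $g$, and
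\begin{equation}
\label{eq:rules}
(gh)|_\vv=g|_{h.\vv}\,h|_\vv,\qquad g^{-1}|_{g.\vv}=(g|_\vv)^{-1},\qquad g|_{\vv w}=(g|_\vv)|_w .
\end{equation}

\subsection{Compatible groups and self-replicating groups}

For subgroups $P\leq A$ and $R\leq\Isom(X^*)$, put
$$
P(\vu,\vv)=\{g|_\vu \mid g\in P,\ g.\vu=\vv\},\qquad
\widetilde R=\{g\in A\mid g|_\vv\in R\mbox{ for all }\vv\in T\}.
$$

\begin{definition}
A \emph{scale group} is a closed subgroup $P\leq A$ that is transitive on~$T$. It is \emph{compatible} if $\id\in P(\vu,\vv)$ for all $\vu,\vv\in T$.

A subgroup $R\leq\Isom(X^*)$ is \emph{self-replicating} if it contains all sections of its elements, is transitive on $X$, and the map $r\mapsto r|_w:R_w\to R$ is onto for every $w\in X^*$.
\end{definition}

\begin{remark}
\label{rem:labels}
Compatibility is expressed in~\cite[Definition~3.1]{Scale} in terms of labellings, and the two formulations are related as follows. A \emph{labelling} names the edges from each vertex to its children bijectively by $X$, in such a way that all edges of some path $(\vp_n)_{n\in\mathbb{Z}}$ with $\vp_n=\vp_{n+1}^+$ are named~$0$. (Edges directed towards $\omega$ all receive the extra label~$q$.) It is a \emph{$P$-labelling} if, for all $\vu$ and $\vv$, an element of $P$ maps $T_\vu$ onto $T_\vv$ preserving labels. The \emph{standard} labelling gives $(\vv,\vv i)$ the label~$i$, and is a $P$-labelling exactly when $P$ is compatible.

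Given any labelling, let $\tau.(\vo_nw)$ be the vertex reached from $\vp_n$ by following the letters of~$w$. This is consistent with $\vo_{n+1}=\vo_n0$ and maps each $T_{\vo_n}$ isomorphically onto $T_{\vp_n}$, so that $\tau\in A$. Labellings are thus the images of the standard one under elements $\tau\in A$, and such an image is a $P$-labelling exactly when $\tau^{-1}P\tau$ is compatible.
\end{remark}

\subsection{Tidy subgroups and the theorem}

Let $G$ be a t.d.l.c.~group, $x\in G$ and $V\leq G$ be compact and open. Put
$$
V_\pm=\bigcap_{n\geq0}x^{\pm n}Vx^{\mp n}\quad\mbox{and}\quad V_{--}=\bigcup_{n\in\mathbb{Z}}x^nV_-x^{-n},
$$
and note that $xV_-x^{-1}\leq V_-$. The subgroup $V$ is \emph{tidy for $x$} if $V=V_+V_-$ and $V_{--}$ is closed. Tidy subgroups exist and, for any one of them, the \emph{scale} of $x^{-1}$ is
\begin{equation}
\label{eq:scale}
s(x^{-1})=[V_-:xV_-x^{-1}],
\end{equation}
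see~\cite{W94,W01}. Nothing else from the theory of the scale will be needed. The group $V_{--}\rtimes\langle x\rangle$ has the product topology, with $\langle x\rangle$ discrete.

\begin{theorem}[Willis~\cite{Scale}, Baumgartner--Willis~\cite{BW}]\
\label{thm:main}
\begin{enumerate}
\item\label{main1}
Every scale group is conjugate in $A$ to a compatible one.
\item\label{main2}
If $P$ is a compatible scale group, then
$$
\widehat P:=\{g|_\vv\mid g\in P\}=\{g|_\vv\mid g\in P_\vv\}
$$
does not depend on $\vv$. The map $P\mapsto\widehat P$ is a bijection from the compatible scale groups to the closed self-replicating subgroups of $\Isom(X^*)$, with inverse $R\mapsto\widetilde R$.
\item\label{main3}
Let $G$ be a t.d.l.c.~group, let $x\in G$ have $s(x^{-1})=q$, and let $V$ be tidy for~$x$. There is a continuous homomorphism
$$
\rho:V_{--}\rtimes\langle x\rangle\to A
$$
whose image is a compatible scale group and whose kernel is the largest compact normal subgroup. Under $\rho$, the stabiliser of $\vo$ is $V_-$, each element of $V_{--}$ fixes a vertex, and $x.\vo_n=\vo_{n+1}$ for all~$n$.
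\item\label{main4}
Conversely, let $P$ be a scale group and let $x\in P$ send $\vo$ to one of its children. Then $V=P_\vo$ is tidy for $x$, $s(x^{-1})=q$ and $P=V_{--}\rtimes\langle x\rangle$. Moreover, $\rho$ is conjugate in $A$ to the given action of~$P$.
\end{enumerate}
\end{theorem}

By Remark~\ref{rem:labels}, part~\ref{main1} says that every scale group $P$ has a $P$-labelling, and part~\ref{main2} transfers to any labelling. In~\cite[Theorem~4.1]{Scale} the subgroup said to fix a vertex is $V$. Since $V$ need not lie in the domain of $\rho$, this is to be read as $V\cap V_{--}$, which equals $V_-$ for tidy $V$, see~\cite[\S3.2]{BT}.

\section{The correspondence with self-replicating groups}
\label{sec:sr}

Part~\ref{main2} of the theorem is the conjunction of the next two propositions.

\begin{proposition}
\label{prop:down}
Let $P$ be a compatible scale group. Then all the sets $P(\vu,\vv)$ are equal to one closed self-replicating group $R$, and $P=\widetilde R$.
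\end{proposition}
\begin{proof}
By~\eqref{eq:rules}, and since all these sets contain the identity,
$$
P(\vu,\vv)\supseteq P(\vv',\vv)\,P(\vu',\vv')\,P(\vu,\vu')\supseteq P(\vu',\vv')
$$
for any four vertices. Hence they have a common value $R$, and $P\subseteq\widetilde R$. If $f\in\widetilde R$, then $f|_{\vo_n}\in P(\vo_n,f.\vo_n)$ and so, by~\eqref{eq:section}, $f$ agrees on $T_{\vo_n}$ with an element of~$P$. These subtrees exhaust $T$ and $P$ is closed. Therefore $P=\widetilde R$.

The set $R=P(\vo,\vo)$ is the image of the compact group $P_\vo$ under the continuous homomorphism $g\mapsto g|_\vo$, and so is a closed group. It contains all sections of its elements because $(g|_\vo)|_w=g|_{\vo w}$. Let $w,w'$ be words of equal length and let $r\in R=P(\vo w,\vo w')$. An element $g\in P$ that sends $\vo w$ to $\vo w'$ with section $r$ fixes $\vo$, and $g|_\vo\in R$ then sends $w$ to $w'$ with section~$r$. The cases $w,w'\in X$ and $w=w'$ show that $R$ is self-replicating.
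\end{proof}

\begin{proposition}
\label{prop:up}
Let $R$ be a closed self-replicating group. Then $\widetilde R$ is a closed subgroup of $A$ and $\widetilde R(\vu,\vv)=R$ for all $\vu,\vv\in T$. In particular, $\widetilde R$ is a compatible scale group.
\end{proposition}
\begin{proof}
That $\widetilde R$ is a closed subgroup follows from~\eqref{eq:rules} and continuity of sections, and $\widetilde R(\vu,\vv)\subseteq R$ by definition. For the other inclusion we use a standard property of self-replicating groups: given $i,j\in X$ and $r\in R$, there is $r'\in R$ with $r'.i=j$ and $r'|_i=r$. Indeed, choose $a\in R$ with $a.i=j$, choose $b\in R_i$ with $b|_i=(a|_i)^{-1}r$, and put $r'=ab$.

Let $r_0\in R$. Denote the rays to $\omega$ from $\vu=\vu_0$ and $\vv=\vv_0$ by $(\vu_k)$ and $(\vv_k)$, and write $\vu_k=\vu_{k+1}i_k$ and $\vv_k=\vv_{k+1}j_k$. Choose successively $r_{k+1}\in R$ with $r_{k+1}.i_k=j_k$ and $r_{k+1}|_{i_k}=r_k$. These two equations say that each of the isomorphisms
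$$
T_{\vu_k}\to T_{\vv_k}:\ \vu_kw\mapsto\vv_k(r_k.w),\quad (k\geq0),
$$
is extended by the next. Their domains and their ranges exhaust $T$, and so their union is an element $g\in A$. It satisfies $g.\vu=\vv$ and $g|_\vu=r_0$, and belongs to $\widetilde R$ because $g|_{\vu_kw}=r_k|_w\in R$.
\end{proof}

\section{The tree representation and the labelling}
\label{sec:rep}

\subsection{Cosets as strings}

The remaining three parts of the theorem all come from the following construction.

\begin{proposition}
\label{prop:cosets}
Let $\Gamma=H\rtimes\langle x\rangle$ be a locally compact group with a compact open subgroup $U$ such that
$$
xUx^{-1}\leq U,\qquad [U:xUx^{-1}]=q\qquad\mbox{and}\qquad H=\bigcup_{n\in\mathbb{Z}}x^nUx^{-n}.
$$
Then there is a continuous homomorphism $\rho:\Gamma\to A$ whose image is a compatible scale group and whose kernel is the largest compact normal subgroup of~$\Gamma$. The stabiliser of $\vo$ is $U$, and $\rho(x).\vo_n=\vo_{n+1}$ for all~$n$.
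\end{proposition}
\begin{proof}
Write $U=\bigsqcup_{i\in X}a_i(xUx^{-1})$ with $a_0=1$, and put $x_i=a_ix$. Then $x_0=x$ and $Ux=\bigsqcup_{i\in X}x_iU$. For a word $w=i_1\dots i_d$, put $x_w=x_{i_1}\dots x_{i_d}$. Each vertex has the form $\vv=\vo_mw$, and we define
$$
t_\vv=x^mx_w .
$$
This does not depend on $m$ because $\vo_{m+1}=\vo_m0$ and $x_0=x$. We have $t_\vo=1$, $t_{\vv w}=t_\vv x_w$ and
\begin{equation}
\label{eq:split}
t_\vv Ux=\bigsqcup_{i\in X}t_{\vv i}U .
\end{equation}
For $m\leq n$, applying~\eqref{eq:split} $n-m$ times to the coset $t_{\vo_m}U=x^mU$ gives
$$
(x^mUx^{-m})x^n=\bigsqcup_{\vv\in\gr{V}_n\cap T_{\vo_m}}t_\vv U .
$$
As $m\to-\infty$, the left side increases to $Hx^n$ and the index set increases to~$\gr{V}_n$. Therefore $\vv\mapsto t_\vv U$ is a bijection $T\to\Gamma/U$, and a transitive action $\rho$ of $\Gamma$ on the set $T$ is defined by
\begin{equation}
\label{eq:action}
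g\,t_\vv U=t_{\rho(g).\vv}U .
\end{equation}
Multiplying this on the right by $x$ and using~\eqref{eq:split} shows that $\rho(g)$ sends the children of $\vv$ to those of $\rho(g).\vv$. Hence $\rho(g)\in A$. Since $t_\vv t_\vu^{-1}t_{\vu w}=t_{\vv w}$, the isometry $\rho(t_\vv t_\vu^{-1})$ sends $\vu$ to $\vv$ with trivial section, which is the compatibility condition. It is immediate from~\eqref{eq:action} that $U$ is the stabiliser of $\vo$ and that $\rho(x).\vo_n=\vo_{n+1}$.

The vertex stabilisers are the conjugates of~$U$. They are open, so $\rho$ is continuous, and their intersection $\ker\rho$ is compact. The group $\rho(\Gamma)$ is closed because it meets the open subgroup $A_\vo$ in the compact group $\rho(U)$. Finally, a compact normal subgroup of $\Gamma$ has trivial image in the discrete group $\Gamma/H\cong\mathbb{Z}$. It is therefore covered by the chain of open subgroups $x^nUx^{-n}$ and lies in one of them. Being normal, it lies in every conjugate of $U$, that is, in $\ker\rho$.
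\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.\ref{main3}]
The group $V_{--}$ is closed, hence locally compact, and is the union of the countably many compact groups $x^nV_-x^{-n}$. By the Baire category theorem one of them is open in $V_{--}$, and then so is $V_-$. In view of~\eqref{eq:scale}, Proposition~\ref{prop:cosets} applies with $H=V_{--}$ and $U=V_-$. Each element of $V_{--}$ lies in some $x^nV_-x^{-n}$, which fixes~$\vo_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.\ref{main4} and~\ref{thm:main}.\ref{main1}]
Let $P$ be a scale group, put $U=P_\vo$, and let $x.\vo$ be a child of $\vo$. Such an $x\in P$ exists by transitivity. An element sending a child of $\vo$ to a child of $\vo$ fixes~$\vo$. Hence $xUx^{-1}=P_{x.\vo}\leq U$ and $U$ is transitive on the children of $\vo$, so that $[U:xUx^{-1}]=q$.

Put $H=\bigcup_{n}x^nUx^{-n}$, an open subgroup normalised by~$x$. Since $x$ commutes with the parent map, $x^{-n}.\vo=\vo_{-n}$ for $n\geq0$. Thus every element of $H$ fixes some $\vo_{-n}$, whereas no non-trivial power of $x$ does. For $g\in P$, the rays to $\omega$ from $g.\vo$ and $\vo$ meet, which means that $g.\vo_{-m}=\vo_{-n}$ for some $m,n\geq0$. Then $g\in x^{-n}Ux^m\subseteq Hx^{m-n}$. Therefore $P=H\rtimes\langle x\rangle$. For $V=U$ we have $V_-=V$, and $V_{--}=H$ is open and hence closed. So $V$ is tidy for $x$, and $s(x^{-1})=q$ by~\eqref{eq:scale}.

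Let $\rho$ and $t_\vv$ be as in Proposition~\ref{prop:cosets} for $\Gamma=P$, and define $\tau.\vv=t_\vv.\vo$ using the given action of~$P$. Then $\tau$ is the composite of bijections $T\to P/U\to T$. It belongs to $A$ because $\tau.(\vv i)=t_\vv.(a_ix.\vo)$ is a child of $t_\vv.\vo=\tau.\vv$. Applying both sides of~\eqref{eq:action} to $\vo$ gives $g\tau=\tau\rho(g)$ for all $g\in P$. Hence $\rho$ is conjugate to the given action, and $\tau^{-1}P\tau=\rho(P)$ is compatible.
\end{proof}

The construction also exhibits the self-replicating group directly. For $g\in U$ and $i\in X$, the element $gx_i$ lies in $Ux$ and so equals $x_jh$ with $j\in X$ and $h\in U$ unique. By~\eqref{eq:action}, $\rho(g)|_\vo$ sends $i$ to $j$ with section $\rho(h)|_\vo$. This is the usual recursion attached to a virtual endomorphism and a digit set, see~\cite[\S6]{BGN}.

\begin{example}
Let $q=p$ be prime and let $\Gamma$ be the group of maps $z\mapsto b+p^nz$ of $\mathbb{Q}_p$. Take $U$ to be the group of translations by $\mathbb{Z}_p$, and take $x_i(z)=i+pz$. For $\vv=(v_k)_{k\leq n}$ we obtain $t_\vv(z)=\sum_kv_kp^{k-1}+p^nz$, and so the bijection $T\to\Gamma/U$ is $p$-adic expansion. The recursion $gx_i=x_jh$ is addition with carrying, and the self-replicating group is the closure of the odometer.
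\end{example}

\end{document}
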